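\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\W}{\overline{W_{n,\hbar}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Weyl algebra factors of quantizations]
{On Weyl algebra factors of quantizations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S80; Secondary 17B63}

\begin{abstract}
A theorem of Tikaradze splits a Weyl algebra off the completion, at a closed
point, of a weakly central quantization in characteristic $p>2$. We give a
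short proof based on Jacobson's formula for the $p$-th power of a sum. It uses
no Darboux theorem, and it applies even if the point is not assumed to lie on
a symplectic leaf.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of odd characteristic $p$.
A quantization is an associative $\kk[[\hbar]]$-algebra $A$, complete in the
$\hbar$-adic topology and without $\hbar$-torsion, such that $B=A/\hbar A$ is
commutative. Its center is denoted by $Z(A)$. For $a,b\in A$ we write
$$\{a,b\}=D_a(b)=\hbar^{-1}[a,b]\in A.$$
This is a Lie bracket on $A$ and a derivation in each argument. It induces a
Poisson bracket on $B$, and $A$ is called a quantization of this Poisson
algebra. The next definition is taken from \cite{T}, where it is modeled on
the central quantizations of Bezrukavnikov and Kaledin \cite{BK}.

\begin{defin}
A quantization $A$ is weakly central if to each $a\in A$ one can attach an
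element $a^{[p]}\in A$ making $a^p-\hbar^{p-1}a^{[p]}$ central.
\end{defin}

The element $a^{[p]}$ is determined only modulo $Z(A)$. A formula
$a^{[p]}=c$ will always mean that $c$ is one possible choice.

The complete Weyl algebra $\W$ is the $\kk[\hbar]$-algebra with generators
$z_1,\dots,z_n,w_1,\dots,w_n$ and relations
\begin{equation}\label{weyl}
[z_i,z_j]=[w_i,w_j]=0,\qquad [z_i,w_j]=\hbar\delta_{ij},
\end{equation}
completed at the ideal generated by $\hbar$ and all $z_i,w_i$. It is free over
its center $\kk[[\hbar,z_1^p,\dots,w_n^p]]$, with basis the monomials
$z^\alpha w^\beta$, $0\le\alpha_i,\beta_i<p$.

Fix a weakly central quantization $A$ of a finitely generated algebra $B$, and
a closed point $y\in\spec B$ with maximal ideal $m_y$. We write $A_{\bar y}$
for the completion of $A$ at the preimage of $m_y$. Let $2n$ be the rank of
the alternating form $(f,g)\mapsto\{f,g\}(y)$ on $m_y/m_y^2$. A symplectic
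leaf is a maximal connected, locally closed, smooth subvariety of $\spec B$
whose closure is defined by a Poisson ideal and on which the induced bracket
is nondegenerate. As in \cite{T}, a Poisson algebra is called local if it is a
local ring and its maximal ideal is a Poisson ideal. We prove the following.

\begin{theorem}\label{main}
There is an isomorphism of $\kk[[\hbar]]$-algebras
$$A_{\bar y}\cong\W\otimes_{Z(\W)}A_{\bar y}^{+},$$
in which $A_{\bar y}^{+}$ is a weakly central quantization of a complete local
Poisson algebra. If $y$ lies on a symplectic leaf $Y$, then $\dim Y=2n$ and
the map $\W\to A_{\bar y}$ is injective.
\end{theorem}

For points on symplectic leaves this is Tikaradze's theorem
\cite[Theorem 1.4]{T}, a counterpart of the characteristic $0$ decompositions
of Kaledin \cite[Proposition 3.3]{K} and Losev \cite{L}. The difficulty is to
find $z,w$ with $[z,w]=\hbar$ and with $z^p,w^p$ central. The proof in
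\cite{T}, the only earlier one we know, starts from the Darboux theorem of
\cite{BK} for the Frobenius neighborhood of $y$ in $Y$. The coordinates are
lifted to the completion of $Y$ and then to $A_{\bar y}$. Each lifting takes
two different approximation processes. The longer one arranges the commutation
relation. The shorter one then makes the $p$-th powers central by iterating
$$a\longmapsto a+b^{p-1}a^{[p]}.$$

Our observation is that this last iteration already converges when
$\{a,b\}=1$ holds only at the point $y$. So we can make $z^p$ central
\emph{first}. After that, the equation $[z,v]=\hbar$ is solved by an explicit
formula. This removes the Darboux theorem, both liftings and the longer
approximation process. The proof uses only Jacobson's formula and the basic
properties of completions of finite modules over commutative Noetherian rings.

\section{Auxiliary Lemmas}

We begin with two general facts about a quantization. Since
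$D_{a^p}=\hbar^{p-1}D_a^p$, the formula $a^{[p]}=c$ is equivalent to
$D_a^p=D_c$. In particular, $a^p$ is central if and only if $D_a^p=0$, and
\begin{equation}\label{commute}
\{a,b\}\in\kk\quad\Longrightarrow\quad\{a^{[p]},b\}=0.
\end{equation}
Next, Jacobson's formula \cite[Chapter V, \S7]{J}, written in terms of our
bracket, says that
$$(a+d)^p=a^p+d^p+\hbar^{p-1}\sum_{i=1}^{p-1}s_i(a,d),\qquad
s_1(a,d)=D_a^{p-1}(d),$$
where $s_i(a,d)$ is an $\mathbb F_p$-linear combination of iterated brackets
of $i$ copies of $d$ and $p-i$ copies of $a$. Hence, whenever $a^{[p]}$ and
$d^{[p]}$ exist and $t$ is central,
\begin{equation}\label{jacobson}
(a+d)^{[p]}=a^{[p]}+d^{[p]}+\sum_{i=1}^{p-1}s_i(a,d),\qquad
(ta)^{[p]}=t^pa^{[p]}.
\end{equation}

We will argue by induction within the following class of algebras.

\begin{defin}
A weakly central quantization $R$ is admissible if it is a local ring with
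residue field $\kk$ and a module-finite algebra over some power series ring
$S=\kk[[\hbar,t_1,\dots,t_l]]$.
\end{defin}

From now on $R$ is admissible, with maximal ideal $m$. The quotient
$R/(\hbar,t_1,\dots,t_l)$ is a finite-dimensional local algebra, so the image
of $m$ in it is nilpotent. Thus $R$ is $m$-adically complete, and $R/\hbar R$
is a complete Noetherian local ring. Put $m^i=R$ for $i\le0$. The Leibniz rule
and $R=\kk+m$ give
\begin{equation}\label{order}
\{m^i,m^j\}\subset m^{i+j-2}.
\end{equation}
So $\{a,b\}\bmod m$ is an alternating form on $m/m^2$. Let $\rk R$ be its rank.

The first two lemmas are routine; compare \cite[Section 1 and Lemma 2.1]{T}.

\begin{lemma}\label{completion}
The algebra $A_{\bar y}$ is admissible, of rank $2n$.
\end{lemma}

\begin{proof}
Choose algebra generators $b_1,\dots,b_l\in m_y$ of $B$, with lifts
$a_i\in A$. Make $A$ an algebra over the Noetherian ring
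$S_0=\kk[t_1,\dots,t_l][[\hbar]]$ by sending $t_i$ to
$a_i^p-\hbar^{p-1}a_i^{[p]}$. As $B$ is finite over $\kk[b_1^p,\dots,b_l^p]$
and $A$ is $\hbar$-adically complete, $A$ is finite over $S_0$. As $m_y$ is
nilpotent modulo $(b_1^p,\dots,b_l^p)$, we have $A_{\bar y}=A\otimes_{S_0}S$.
This local ring is finite over $S$. It has no $\hbar$-torsion, since $S$ is
flat over $S_0$. So it is a quantization of the completion of $B$ at $y$, and
its rank is $2n$. Its elements are finite sums of products $ta$ with $t\in S$,
$a\in A$, so it is weakly central by \eqref{jacobson}.
\end{proof}

\begin{lemma}\label{split}
Suppose that $z,w\in m$ satisfy $\{z,w\}=1$ and $z^p,w^p\in Z(R)$. Then their
centralizer $R'$ is admissible, and
$$R=\bigoplus_{0\le i,j<p}z^iw^jR',\qquad Z(R')=Z(R),\qquad \rk R'=\rk R-2.$$
\end{lemma}

\begin{proof}
If $D$ is a derivation of a $\kk$-algebra $T$ with $D^p=0$ and $D(t)=1$, then
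$T=\bigoplus_{0\le i<p}t^i\ker D$. Indeed, $D^i(t^ic)=i!\,c$ for $c\in\ker D$.
This shows that the sum is direct. It also shows that if $D^{i+1}$ kills $a$,
then $D^i$ kills $a-t^iD^i(a)/i!$, so the sum is all of $T$. The derivations
$D_z$ and $D_w$ commute, so we may apply this to $(R,-D_w,z)$ and then to
$(\ker D_w,D_z,w)$. We obtain the decomposition of $R$, and with it
$Z(R')=Z(R)$.

The $S$-subalgebra $R'$ is finite over $S$ and closed under the bracket, so it
is a quantization. It is weakly central by \eqref{commute}. It is closed under
taking inverses, so it is local with maximal ideal $m'=m\cap R'$ and residue
field $\kk$. Finally, $m=\kk z+\kk w+m'+m^2$ by the decomposition, and $m'$ is
orthogonal to the nondegenerate plane $\kk z+\kk w$. Hence $\rk R'=\rk R-2$.
\end{proof}

An estimate like the next one is used without proof in \cite{T}. The idea of
reducing products to squares comes from \cite[Lemma 1.3]{BK} and
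\cite[Section 3]{BYZ}, and the formula for $(\hbar e)^{[p]}$ appears in
\cite[Section 1.2]{BK}.

\begin{lemma}\label{estimate}
If $a\in m^{2j}$, then $a^{[p]}$ can be chosen in $m^{2j}$. Consequently, if
$a\in m^r$, then $a^{[p]}$ can be chosen in $m^{r-1}$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $j\ge1$ the ideal
$m^{2j}$ is closed under the bracket, so by \eqref{jacobson} it is enough to
treat a set spanning it. In view of
$$2uv=(u+v)^2-u^2-v^2+[u,v],$$
we may take the elements $[u,v]$ and $u^2$ with $u,v\in m^j$. If
$a=[u,v]=\hbar e$, then $a^{[p]}=\hbar e^p=ae^{p-1}\in m^{2j}$. If $a=u^2$,
the induction hypothesis for $\lfloor j/2\rfloor$ provides
$c=u^{[p]}\in m^{j-1}$. Squaring the central element $u^p-\hbar^{p-1}c$ gives
$a^{[p]}=2u^pc-\hbar^{p-1}c^2$. This lies in $m^{2j}$ because $\hbar\in m$ and
$p\ge3$.
\end{proof}

\section{The proof of the main theorem}

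For $b\in m$ and any derivation $D$ of $R$ we have
\begin{equation}\label{wilson}
D^{p-2}(b^{p-1})\in m,\qquad D^{p-1}(b^{p-1})\equiv-D(b)^{p-1}\pmod m.
\end{equation}
Indeed, apart from $(p-1)!\,D(b)^{p-1}$, every term of the two Leibniz
expansions contains an undifferentiated factor $b$.

The next lemma is the only approximation argument we need. Its recursion is
the one used, under the assumption $\{a,b\}=1$, in the proof of
\cite[Proposition 3.1]{T}.

\begin{lemma}\label{newton}
Let $a,b\in m$ satisfy $\{a,b\}\equiv1\pmod m$. Then there is $z\in m$ with
$z^p\in Z(R)$ and $\{z,b\}\equiv1\pmod m$. If $\{a,b\}=1$, then $z$ can be
chosen with $\{z,b\}=1$.
\end{lemma}

\begin{proof}
Starting from $a_0=a$, we construct $a_r\in a+m^2$ together with a choice
$c_r=a_r^{[p]}\in m^r$. Given $a_r$ and $c_r$, put
$$d=b^{p-1}c_r\in m^{r+p-1}\subset m^{r+2},\qquad a_{r+1}=a_r+d.$$
By \eqref{commute} we have $D_{a_r}(c_r)=0$, so \eqref{jacobson} allows us to
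take
$$c_{r+1}=\bigl(1+D_{a_r}^{p-1}(b^{p-1})\bigr)c_r+d^{[p]}
+\sum_{i=2}^{p-1}s_i(a_r,d).$$
Since $\{a_r,b\}\equiv\{a,b\}\equiv1\pmod m$, the first term lies in $m^{r+1}$
by \eqref{wilson}. The second can be chosen in $m^{r+1}$ by Lemma
\ref{estimate}. By \eqref{order}, the term $s_i(a_r,d)$ lies in the power of
$m$ with exponent
$$i(r+p-1)+(p-i)-2(p-1)=r+(i-1)(r+p-2),$$
which exceeds $r$ for $i\ge2$. Thus $c_{r+1}\in m^{r+1}$.

The sequence $a_r$ converges to some $z\in a+m^2$. Then
$\{z,b\}\equiv1\pmod m$, and $z^p=\lim\,(a_r^p-\hbar^{p-1}c_r)$ is central.
Finally, if $\{a_r,b\}=1$, then $\{c_r,b\}=0$ by \eqref{commute}, and so
$\{a_{r+1},b\}=1$. Hence $\{a,b\}=1$ implies $\{z,b\}=1$.
\end{proof}

\begin{prop}\label{pair}
If $\rk R>0$, then there are $z,w\in m$ with $\{z,w\}=1$ and
$z^p,w^p\in Z(R)$.
\end{prop}

\begin{proof}
Choose $a,b\in m$ with $\{a,b\}\equiv1\pmod m$, and let $z$ be given by Lemma
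\ref{newton}. The element $u=D_z^{p-1}(b^{p-1})$ is invertible by
\eqref{wilson}, and $D_z(u)=0$ because $D_z^p=0$. Therefore
$$v=D_z^{p-2}(b^{p-1})\,u^{-1}\in m$$
satisfies $\{z,v\}=1$, that is, $\{v,-z\}=1$. Lemma \ref{newton}, applied to
the pair $(v,-z)$, now gives $w\in m$ with $w^p\in Z(R)$ and $\{w,-z\}=1$.
\end{proof}

It remains to split off one pair at a time, as in Weinstein's splitting
theorem \cite{W} and in \cite{T}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{completion} we may take $R=A_{\bar y}$. Apply Proposition
\ref{pair} and Lemma \ref{split} $n$ times, passing each time to the
centralizer. We obtain $z_1,\dots,z_n,w_1,\dots,w_n\in m$ that satisfy
\eqref{weyl} and have $p$-th powers in $Z(R)$. Their centralizer $R^+$ is
admissible of rank $0$, and
$$R=\bigoplus_{0\le\alpha_i,\beta_i<p}z^\alpha w^\beta R^+.$$
Since $R$ is complete, these elements define a continuous homomorphism
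$\W\to R$. Its image commutes with $R^+$, and it sends $Z(\W)$ into
$Z(R)=Z(R^+)$. So multiplication is an algebra homomorphism
$$\W\otimes_{Z(\W)}R^+\longrightarrow R.$$
It is bijective, as both sides are free $R^+$-modules on the monomials
$z^\alpha w^\beta$. The equality $\rk R^+=0$ says that the maximal ideal of
the complete local ring $R^+/\hbar R^+$ is a Poisson ideal. Thus
$A_{\bar y}^+=R^+$ has the required properties.

Suppose now that $y$ lies on a symplectic leaf $Y$. The form on $m_y/m_y^2$ is
the pullback of a nondegenerate form under the surjection
$m_y/m_y^2\to T_y^*Y$. Hence $\dim Y=2n$, and by \eqref{weyl} the images of
the $z_i,w_i$ form a basis of $T_y^*Y$. As $Y$ is smooth, $\W/\hbar\W$ maps
isomorphically onto the completed local ring of $Y$ at $y$. So $\W\to R$ is
injective modulo $\hbar$. Since $R$ has no $\hbar$-torsion, the kernel lies in
$\bigcap_j\hbar^j\W=0$.
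\end{proof}

The Kac--Weisfeiler type divisibility of \cite[Corollary 3.4]{T} follows by
the argument given there, now at every closed point.

\begin{cor}
If an $A$-module $M$ is free of finite rank over $\kk[[\hbar]]$ and
$M/\hbar M$ is supported at $y$, then $p^n$ divides the rank of $M$.
\end{cor}

\begin{proof}
A power of $m_y$ kills $M/\hbar M$, so the action of $A$ extends to
$A_{\bar y}$. Let $K$ be an algebraic closure of $\kk((\hbar))$. The operators
$\hbar^{-1}z_i$ and $w_i$ make $M\otimes_{\kk[[\hbar]]}K$ a finite-dimensional
module over the $n$-th Weyl algebra over $K$. All simple modules over that
algebra have dimension $p^n$.
\end{proof}

\end{document}
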